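# The Isotropic–Nematic Phase Boundary of Long Hard Rectangles on the Square Lattice: A Rigorous Reduction to the Needle Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that hard rectangles of size $m\times mk$ on the square lattice become nematic at a density $\rho_c\approx A_1/k$, with $A_1$ independent of $m$. We prove that, for large $k$ and uniformly in $m$, their phase at activity $\lambda/(mk)^2$ is governed by the continuum gas of horizontal and vertical unit needles at activity $\lambda$. The rectangles are isotropic whenever the needles forget boundary conditions exponentially fast. They are nematic, with the limiting order parameter of the needles, whenever the needles have two phases and a positive line tension, however small. The phase boundary is thereby confined to the singular activities of one model that contains neither $m$ nor $k$. Without further assumptions we obtain $2<\liminf k\rho_c\le\limsup k\rho_c<63$, so the Bethe value $A_1=2$ is strictly too small. The limit $A_1$ exists and is independent of $m$ if the needle gas has a single, continuous transition. This last property of the needle gas is not proved here.

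## I. INTRODUCTION

Elongated particles can align through excluded volume alone [1,2]. On the square lattice, simulations find a nematic phase for rods of length at least 7 [3], and isotropic, nematic, columnar and sublattice phases for rectangles of size $m\times mk$ [4].

This paper concerns the isotropic–nematic (I-N) boundary for large $k$. From simulations with $m\le3$, Kundu and Rajesh [5] found $\rho_c\approx A_1/k$ with a common value $A_1=4.80\pm0.05$. Their Bethe approximation gives $A_1=2$. They attributed the independence of $m$ to a heuristic limit in which rectangles become needles with two orientations. Fischer and Vink [6] had simulated this needle gas, which is a Widom–Rowlinson mixture [7]. They found a continuous transition at activity $\lambda\approx5.294$ and number density $\approx4.84$.

The rigorous results apply only far from the transition. Put $\ell=mk$. Disertori and Giuliani [8] proved nematic order for $m=1$ when $z\ell\ll1\ll z\ell^2$, where $z$ is the activity. He [9] extended this to rectangles with $k\ge10^{72}$, in a window of activities with $z\ell^2$ above about $6\times10^5$. Both proofs use cluster expansions around a fully aligned gas. On the other side, Weitz's theorem [10] gives uniqueness for $z\ell^2<e-o(1)$.

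Here we prove that the rectangles inherit the phase of the needles, with no requirement that $\lambda$ be large or small. Convergence of free energies does not imply this, since a small perturbation could break an ordered phase into large domains. The perturbation also destroys the correlation inequalities of the needle gas and its symmetry under exchanging orientations at fixed positions. We use contours as in Pirogov–Sinai theory [11], but control their interiors by an entropy inequality in place of a cluster expansion.

Section II defines the models and states the results. Sections III and IV treat the isotropic and nematic sides of the boundary. Section V derives explicit bounds, and Sec. VI discusses what remains open.

## II. MODEL AND DEFINITIONS

### A. Rectangles and needles

A rectangle covers $m\times\ell$ sites, is horizontal or vertical, and has activity $z$. No site is covered twice. In a translation invariant Gibbs measure let $\rho_h,\rho_v$ be the fractions of sites covered by the two orientations. Put $\rho=\rho_h+\rho_v$ and $Q=(\rho_h-\rho_v)/\rho$. Let $z_c$ be the infimum of the activities with more than one Gibbs measure, and $\rho_c$ the limit of $\rho$ as $z\uparrow z_c$.

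Let $\mathcal P$ be the law of two independent planar Poisson processes of intensity $\lambda$, the centers of horizontal and vertical unit needles. Distances are in the maximum norm. The *core* of a needle is the open square of side $1/2$ with the same center. Two needles cross exactly when they are perpendicular and their cores overlap. The *needle gas* is $\mathcal P$ conditioned on the absence of crossings.

Divide the plane into *cells* of side 2. For a set $A$ of cells, $|A|$ is their number and $\partial A$ is the set of outside cells touching $A$, corners included. Let $B_r(x)$ be the set of cells within $r$ cells of $x$. We write $N(A)$ for the number of particles in $A$, and $M(A)$ for the number of horizontal minus vertical ones.

We use the following standard facts [12,13]. Order configurations by adding horizontal and deleting vertical needles. Finite-volume distributions are stochastically increasing in the boundary condition. The largest boundary condition in a region $B$ forbids vertical centers within $1/2$ of its complement, and defines $\mu_B^+$. As $B$ grows, $\mu_B^+$ decreases to an extremal, translation invariant Gibbs measure $\mu^+$. Exchanging orientations gives $\mu^-$. The mean $M_*=\mu^+(M(x))$ per cell is positive exactly when $\mu^+\ne\mu^-$. In a monotone coupling of two ordered laws, the probability that they differ in a cell $x$ is at most the difference of the means of $M(x)$.

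Let $n_-(\lambda)\le n_+(\lambda)$ be the one-sided derivatives of the needle pressure with respect to $\ln\lambda$. They are the extreme number densities of translation invariant Gibbs measures. We write $n(\lambda)$ when they agree.

A *block* is a square of $L\times L$ cells in a regular tiling. Its *array* consists of it and its eight neighbors. For sets of blocks, $|\cdot|$ counts blocks. Label a block $b$ by $s_b=+$ if the horizontal cores centered in its array contain a circuit around $b$ within the array, while the vertical cores do not. Define $s_b=-$ symmetrically, and put $s_b=0$ otherwise. Blocks sharing an edge cannot have opposite labels, since their circuits would intersect.

The **isotropic set** $\mathcal I$ consists of the $\lambda$ for which $\mu^+_{B_r(x)}(M(x))$ decays exponentially in $r$.

The **nematic set** $\mathcal N$ consists of the $\lambda$ with two properties:

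- **(N1)** $\mu^+\ne\mu^-$, and every periodic Gibbs measure is a mixture of these two.
- **(N2)** Domain walls have positive tension: for some $c>0$, all large $L$ and all finite sets $\Gamma$ of blocks, $\mu^+(s_b=0\text{ for all }b\in\Gamma)\le e^{-cL|\Gamma|}$.

Both sets are defined by the needle gas alone.

### B. Results

**Theorem 1.** *Let $\lambda\in\mathcal I\cup\mathcal N$ and $\delta>0$. There is $\epsilon_0>0$ such that the following hold for every $m\ge1$, every $k\ge1/\epsilon_0$ and every $z$ with $|z\ell^2-\lambda|\le\epsilon_0$.*

*(a) If $\lambda\in\mathcal I$, the rectangles have a unique Gibbs measure.*

*(b) If $\lambda\in\mathcal N$, every translation ergodic Gibbs measure has $|Q|$ within $\delta$ of $M_*/4n(\lambda)>0$, and both signs of $Q$ occur.*

*In both cases $|k\rho-n(\lambda)|\le\delta$.*

Let $\lambda_p$ be the percolation threshold for the cores of a single Poisson process. Numerically $\lambda_p\approx4.395$ [14].

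**Theorem 2.** *We have $(0,\lambda_p)\subset\mathcal I$ and $[62,\infty)\subset\mathcal N$.*

**Corollary.** *Let $\lambda_1=\max(e,\inf\{\lambda>0:\lambda\notin\mathcal I\})$ and $\lambda_2=\inf\mathcal N$. As $k\to\infty$, with $m$ varying arbitrarily,*
$$\max(e,\lambda_p)\le\lambda_1\le\liminf z_c\ell^2\le\limsup z_c\ell^2\le\lambda_2\le62,$$
$$2<n_-(\lambda_1)\le\liminf k\rho_c\le\limsup k\rho_c\le n_+(\lambda_2)<63 .$$
*In particular, if $\lambda_1=\lambda_2=\lambda_c$, then $z_c\ell^2\to\lambda_c$ uniformly in $m$. If also $n_-(\lambda_c)=n_+(\lambda_c)$, then $k\rho_c\to A_1=n(\lambda_c)$ uniformly in $m$.*

### C. Rectangles as needles with defects

Below, $C$ denotes constants that depend only on $\lambda$. Fix a small $\epsilon$ and let $k\ge\epsilon^{-2}$. Give the two orientations activities $ze^{\pm g}$, where $g\ge0$ is an auxiliary field and $|ze^{\pm g}\ell^2/\lambda-1|\le\epsilon$.

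Put $\ell'=\lfloor(1-\epsilon)\ell\rfloor$ and represent lattice sites by plaquettes of side $1/\ell'$. A horizontal point stands for the horizontal rectangle that has the point's plaquette as its middle site. Ties are broken by a fixed rule, which is reflected in the diagonal for vertical points. In each plaquette, forbid the two kinds of points outside concentric squares of areas $ze^{\pm g}/\lambda$. Also forbid pairs whose rectangles overlap. Then $\mathcal P$ conditioned on these constraints is exactly the rectangle model. Reflection in the diagonal, with orientations exchanged, sends $g$ to $-g$ and $\mu^+$ to $\mu^-$.

Each point is within one lattice spacing of the center of its rectangle, so crossing needles always give overlapping rectangles. We call violations of the remaining constraints *defects*. They are of three kinds:

- a point in the forbidden fraction $O(\epsilon)$ of the area;
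- a perpendicular pair at distance between $1/2$ and $1/2+O(\epsilon)$;
- an overlapping parallel pair, whose transverse distance is $O(\epsilon)$.

Only touching cells interact, and a given cell is involved in a defect with $\mathcal P$-probability at most $C\epsilon$.

Let $Z(A;E|\omega)$ be the $\mathcal P$-probability that the points in $A$ satisfy an event $E$ and violate no constraint, given $\omega$ outside $A$. We omit $E$ when it is trivial and $\omega$ when it is empty. Let $p=\lim|A|^{-1}\ln Z(A)$ along squares. A subscript 0 refers to the needle gas. Two facts will be used repeatedly.

**(F1)** The constraints are decreasing events in the set of points. By the Harris inequality [15], all finite-volume distributions are dominated by $\mathcal P$. By the same inequality, permitting the defects that involve a set $U$ of cells multiplies $Z(A|\omega)$ by at most $\exp[C\epsilon(|U|+N(\partial A))]$.

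Hence $0\le p_0-p\le C\epsilon$, and local conditional distributions approach those of the needles in total variation. Local densities with respect to $\mathcal P$ are bounded by $e^{8\lambda|A|}$. So Gibbs measures with a fixed period accumulate, as $\epsilon\to0$, only at periodic Gibbs measures of the needles.

The same comparison holds for unequal intensities. It shows that the pressure per $\ell^2$ sites converges to the needle pressure, uniformly in $m$. Since $k\rho$ is the number of rectangles per $\ell^2$ sites, convexity gives
$$n_-(\lambda)\le\liminf k\rho\le\limsup k\rho\le n_+(\lambda)\qquad(k\to\infty,\ z\ell^2\to\lambda).\tag{1}$$
This proves the last assertion of Theorem 1.

**(F2)** Changing $\omega$ in one cell $y$ changes $\ln Z(A;E|\omega)$ by at most $C$, provided $E$ does not depend on the cells touching $y$. Indeed, emptying those cells costs a bounded factor and removes the dependence on $\omega_y$.

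Consequently the restriction of any Gibbs measure to a square $\Lambda$ has density at most $e^{C|\partial\Lambda|}$ relative to the free measure in $\Lambda$. The reverse bound also holds, because the free measure is obtained by conditioning $\partial\Lambda$ to be empty.

## III. ASYMPTOTIC BEHAVIOR OF THE PHASE BOUNDARY: THE ISOTROPIC SIDE

Let $\lambda\in\mathcal I$. We use the sampler of Ref. [16] and the recursion of Martinelli and Olivieri [17]. For a related stability result for Ising dynamics, see Ref. [18].

Take independent samples $\Pi_t$ of $\mathcal P$. At step $t$, replace the horizontal needles by those of $\Pi_t$ that cross no present needle, and then do the same for the vertical needles. This dynamics preserves the order and every Gibbs measure. Influence travels at most one cell per step. In a box $B$ with plus or minus boundary condition, it converges to $\mu_B^\pm$.

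Run it from the two extreme states, with no vertical needles and with vertical needles everywhere. Let $d_t$ be the probability that the two evolutions differ in a given cell $x$ at time $t$. Comparison with the dynamics in large boxes gives $d_t\to0$. Moreover,
$$d_{2t}\le Cr^2d_t^2+2\mu^+_{B_r(x)}(M(x)).\tag{2}$$

To see this, suppose first that the evolutions differ somewhere in $B=B_r(x)$ at time $t$, which has probability at most $Cr^2d_t$. Restarting from the extreme states bounds the conditional probability of a difference at time $2t$ by $d_t$. Otherwise both agree in $B$ with the stationary evolution. From then on they lie between the plus and minus dynamics in $B$ started from that stationary configuration. The laws of these two stay between $\mu_B^-$ and $\mu_B^+$, which gives the second term.

Taking $r\approx d_t^{-1/4}$ yields $d_{2t}\le Cd_t^{3/2}$. Hence $T^2d_T$ is arbitrarily small for suitable $T$.

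For rectangles we use the same $\Pi_t$, and update each orientation cell by cell, in four classes of mutually non-touching cells. An update deletes the rectangles of that orientation in the cell. It then inserts the permitted points of $\Pi_t$ that overlap no present rectangle. If these overlap one another, it repeats the attempt with fresh Poisson points. This is a heat-bath update, so it preserves every Gibbs measure. Influence travels at most eight cells per step.

Consider a block $b$ of side $T$ and an interval of $T+1$ steps. Call this pair *clean* if two conditions hold:

1. The union of the $\Pi_t$ over the interval has no defect within $2T$ cells of $b$.
2. The extreme needle evolutions through the last $T$ steps agree on $b$.

Under condition 1, after the first step all rectangles near $b$ come from the $\Pi_t$, and the later steps are needle steps. So for a clean pair the final state in $b$ does not depend on the initial state. A pair is unclean with probability at most $q=T^2d_T+C\epsilon T^4$.

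Now evolve two Gibbs measures with the same randomness. A difference in a given block after $j$ intervals requires a backward chain of $j$ unclean pairs, with a bounded number of choices at each link. Different intervals are independent, so the probability is at most $(Cq)^j$. Choose $T$ and then $\epsilon$ so that $Cq<1$. The two measures then coincide, which proves Theorem 1(a).

## IV. ASYMPTOTIC BEHAVIOR OF THE PHASE BOUNDARY: THE NEMATIC SIDE

Let $\lambda\in\mathcal N$. We shall show that a contour costs the rectangles almost as much as it costs the needles, provided that one aligned Gibbs measure exists. A field supplies such a measure, and the contour estimate then lets us remove the field.

### A. Bad blocks in the needle gas

Let $0<\zeta<M_*/2$. A block of side $L$ is *good with sign* $\sigma=\pm$ if every block $b$ of its array satisfies $|M(b)/L^2-\sigma M_*|\le\zeta$. Otherwise it is *bad*. Touching good blocks have the same sign. The next lemma is a coarse-graining estimate in the spirit of Pisztora [19].

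**Lemma 1.** *There is $c_1>0$, independent of $\zeta$, such that for all large multiples $L$ of some integer and all finite $\Gamma$,*
$$\mu^+(\text{all blocks of }\Gamma\text{ are bad})\le e^{-c_1\sqrt\zeta\,L|\Gamma|}.$$

*Proof.* Divide the blocks into sub-blocks $b$ of side $L_1$, with labels $s_b$. By (N2) and the Peierls argument, any two sub-blocks have the same nonzero label with probability tending to one as $L_1\to\infty$. Since $\mu^+$ is mixing, one label has probability near one. This label is $+$, because $\mu^+(s_b=+)\ge\mu^-(s_b=+)=\mu^+(s_b=-)$. By the ergodic theorem, the variable
$$Y_b=|M(b)/L_1^2-s_bM_*|$$
therefore has mean at most $\zeta/8$ under $\mu^\pm$ for large $L_1$.

Let $\bar Y$ be the average of $Y_b$ over a square of side $L_2\gg L_1$. Along the edge of the square replace $Y_b$ by its upper bound $N(b)/L_1^2+M_*$, so that $\bar Y$ depends only on the square. For large $L_2$, the mean of $\bar Y$ is at most $\zeta/4$ for every boundary condition. Otherwise a limit of spatial averages would be a periodic Gibbs measure contradicting (N1).

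Poisson domination bounds the exponential moments of $\bar Y$. Conditioning on one square at a time and using Chernoff's bound, we find $\kappa_1>0$ such that $j$ given $L$-blocks all have average $Y_b$ above $\zeta/2$ with probability at most $e^{-\kappa_1L^2j}$.

Suppose instead that a block is bad although these averages are at most $\zeta/2$ throughout its array. Then for each sign $\sigma$, at least $a=\zeta(L/L_1)^2/4M_*$ sub-blocks of the array have $s_b\ne\sigma$. Let $\gamma$ range over the components of $\{s_b=0\}$ in the array, corners included. Unless some $\gamma$ spans the array, the sub-blocks outside all their bounding rectangles are joined by paths avoiding the label 0, and so have one label. In either case $\sum_\gamma|\gamma|^2\ge a$.

Put $\kappa=cL_1/2$ and $f(\gamma)=\kappa\min(|\gamma|,|\gamma|^2/\sqrt a)$. Then $\sum_\gamma f(\gamma)\ge\kappa\sqrt a$. For $j$ disjoint arrays, expand $\prod_\gamma[1+(e^{f(\gamma)}-1)]$ and use (N2) and $e^f-1\le fe^f$. This gives
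$$\ln\mu^+\big(e^{\sum_\gamma f(\gamma)}\big)\le9j\Big(\frac L{L_1}\Big)^2\frac{\kappa}{\sqrt a}\sum_{i\ge1}i^2(Ce^{-\kappa})^i\le\frac{j\kappa\sqrt a}{2}$$
for large $L_1$. So this second alternative occurs in $j$ disjoint arrays with probability at most $e^{-j\kappa\sqrt a/2}$, where $\kappa\sqrt a/2=cL\sqrt{\zeta/M_*}/8$.

Finally, $\Gamma$ contains at least $|\Gamma|/9$ blocks with disjoint arrays, and half of these realize the same alternative. Summing over the choices proves the lemma. ∎

### B. Coupling to the pure phases

Cover a region by tiles of $r\times r$ cells, each carrying a sign $\sigma$. Call the outer ring of cells of a tile its *frame*. Let $\mu^\sigma$ consist of a sample of $\mu^+$ on the plus tiles and an independent sample of $\mu^-$ on the minus tiles.

**Lemma 2.** *Suppose that under a law $\tau$, given everything else, the interiors of the tiles are independent and have the conditional distributions of the needle gas. Then $\tau$ and $\mu^\sigma$ can be coupled so that the expected number of differing cells in each tile $b$ is at most*
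$$M_*r^2-\sigma\,\tau(M(b))+\tau(N(\text{frame of }b))+o(r^2).$$

*Proof.* Reverse the order on the minus tiles. On the interiors, both laws are dominated by the product of the extreme finite-volume measures. Couple each monotonically to this product. Under the product, the mean of $\sigma M(b)$ is $M_*r^2+o(r^2)$. The frame has $O(r)$ cells. ∎

Call a Gibbs measure $\nu$ of the rectangles *$\delta$-aligned* if it is invariant under cell translations and $\nu(M(x))\ge M_*-\delta$. Tile the plane, with a uniformly random offset, and resample the interiors with the needle distribution. By (F1), for fixed $r$ this alters a tile with probability $O(\epsilon)$, and changes the mean of $M(b)$ by $o(1)$. Lemma 2 then gives a coupling of $\nu$ and $\mu^+$ with
$$\Pr(\text{they differ in }x)\le\delta+o(1)\quad\text{for every cell }x,\text{ as }\epsilon\to0.\tag{3}$$

### C. Boundary free energy

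The next estimate replaces the cluster expansion. Its error is a small multiple of the boundary length, for arbitrary shapes.

**Lemma 3.** *Let $\zeta>0$, and let $\delta$ and $\epsilon$ be sufficiently small. If a $\delta$-aligned measure exists, then for every finite $A$,*
$$\mu^+[\ln Z(A|\omega)]-p|A|\le\mu^+[\ln Z_0(A|\omega)]-p_0|A|+\zeta|\partial A|.\tag{4}$$

*Proof.* For disjoint sets of cells $X$ and $D$, let $H_\nu(X|D)$ be the mean relative entropy, with respect to $\mathcal P$, of the law of $\omega_X$ given $\omega_D$. It obeys the chain rule and increases with $D$. For a Gibbs measure, $H_\nu(A|A^c)=-\nu[\ln Z(A|\omega)]$. We write $H_+$ when the measure is $\mu^+$.

*Step 1: the bulk term.* Order the tiles of side $r$ lexicographically, and the cells within each tile in a fixed way. Let $P_x$ and $P_b$ be the sets of cells preceding a cell $x$ and a tile $b$. For any Gibbs measure invariant under cell translations, the chain rule and (F2) give
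$$-\ln Z(A)\le H_\nu(A)\le\sum_{x\in A}H_\nu(x|P_x)\le H_\nu(A|A^c)\le-\ln Z(A)+C|\partial A|.$$
Taking for $A$ a large square shows that $H_\nu(b|P_b)=-pr^2$. Likewise $H_+(b|P_b)=-p_0r^2$. With $r=1$ we also obtain, in both models and for every $A$,
$$p|A|\le\ln Z(A)\le p|A|+C|\partial A|.\tag{5}$$

*Step 2: mixing of $\mu^+$.* Put
$$\eta(r)=\sup_{D\subset B_r(x)\setminus\{x\}}\big[H_+(x|D\cup B_r(x)^c)-H_+(x|D)\big].$$
We claim that $\eta(r)\to0$. The argument is of the kind used for the Ising plus state in Ref. [20].

Write $B=B_r(x)$. Let $f_1$ be the density of $\omega_x$ given $\omega_{D\cup B^c}$. Let $f_2$ be its density given $\omega_D$ and the plus boundary condition outside $B$. Then $f_2$ dominates $f_1$. The mean of $M(x)$ under $f_2$ increases with $\omega_D$, so its $\mu^+$-average is at most $\mu_B^+(M(x))$. Therefore
$$\mu^+\|f_1-f_2\|_1\le2\,[\mu^+_B(M(x))-M_*]\to0$$
uniformly in $D$. Since $f_2$ depends only on $\omega_D$, the same bound holds with $f_1$ replaced by its conditional expectation given $\omega_D$. All these densities are bounded by $e^{8\lambda}$, and $u\ln u$ is uniformly continuous on $[0,e^{8\lambda}]$. The claim follows.

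*Step 3: deep tiles.* Call a tile *deep* if it and its eight neighbors lie in $A$. Call the remaining cells of $A$ *shallow*. There are at most $9r^2|\partial A|$ shallow cells.

Enumerate $\partial A$, and let $D_y$ be the set of its cells listed before $y$. The Markov property and the chain rule give, for deep $b$,
$$H_+(b|A^c\cup P_b)-H_+(b|P_b)=\sum_{y\in\partial A\setminus P_b}\big[H_+(y|P_b\cup b\cup D_y)-H_+(y|P_b\cup D_y)\big].$$

Fix $y$. The deep tiles contributing for this $y$ precede the tile of $y$ and do not touch it. They therefore lie in two intervals of the lexicographic order. Along each interval the conditioning set increases, while its intersection with $B_r(y)$ stays fixed. The terms from each interval thus sum to at most $\eta(r)$. Hence
$$\sum_{b\text{ deep}}H_+(b|A^c\cup P_b)\le-p_0|A_{\rm deep}|+2\eta(r)|\partial A|.$$
For the aligned measure $\nu$, monotonicity in the conditioning set gives directly
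$$\sum_{b\text{ deep}}H_\nu(b|A^c\cup P_b)\ge-p|A_{\rm deep}|.$$

*Step 4: shallow cells.* For a shallow $x$ put $D=A^c\cup P_x$. For any $r'$,
$$H_\nu(x|D)\ge H_\nu(x|D\cap B_{r'}(x))\ge H_+(x|D\cap B_{r'}(x))-\xi\ge H_+(x|D)-\eta(r')-\xi .$$
Here $\xi\to0$ as $\delta,\epsilon\to0$ with $r'$ fixed, by Eq. (3) and the boundedness of local densities.

Add the estimates for deep tiles and shallow cells. The chain rule bounds the difference of $\nu[\ln Z(A|\omega)]-p|A|$ and $\mu^+[\ln Z_0(A|\omega)]-p_0|A|$ from above by
$$\big[2\eta(r)+9r^2(\eta(r')+\xi+C\epsilon)\big]\,|\partial A| .$$
By Eq. (3) and (F2), replacing $\nu$ by $\mu^+$ in the first expectation costs at most $C(\delta+o(1))|\partial A|$. Choose $r$, then $r'$, and then $\delta$ and $\epsilon$. ∎

### D. The cost of contours

Let $\Lambda$ be a large square of blocks, and $\langle\cdot\rangle$ the free measure of the rectangles in $\Lambda$. We regard the outside as empty, so the blocks along the edge of $\Lambda$ are bad.

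Let $\Gamma$ be a set of blocks containing these edge blocks. Let $\sigma$ be a sign on the other blocks that is equal on touching blocks, and let $\Lambda^-$ be the region where $\sigma=-$. The *collar* is the union of the blocks at block distance exactly 3 from $\Gamma$. Let $E'$ be the event that all blocks of $\Gamma$ are bad. Let $E$ be the event that, in addition, $\sigma M(b)\ge(M_*-\zeta)L^2$ for all collar blocks $b$.

**Lemma 4.** *Choose $\zeta$ small, then $\delta$ as in Lemma 3, then $L$ large, and then $\epsilon$ small. If a $\delta$-aligned measure exists at field $g$, then*
$$\big\langle 1_E\,e^{-2gM(\Lambda^-)}\big\rangle\le\exp(-c_2L|\Gamma|+C|\partial\Lambda|),\qquad c_2=c_1\sqrt\zeta/2 .\tag{6}$$

*Proof.* The exponential factor reverses the field in $\Lambda^-$. Permit, in addition, all defects involving cells within $3L$ of $\Gamma$. Denote the partition function and measure of this model by $\hat Z$ and $\mathbb Q$. By Eq. (5), the left side of Eq. (6) is at most $e^{-p|\Lambda|}\hat Z(\Lambda;E)$.

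The fields $\pm g$ have the same pressure. Taking $\epsilon\le\zeta/L$, we get from (F1) and Eq. (5) that $\ln\hat Z(\Lambda)\le p|\Lambda|+CL|\Gamma|$. So Eq. (6) is immediate unless the law $\pi=\mathbb Q(\cdot|E)$ has relative entropy
$$H(\pi\|\mathbb Q)=-\ln\mathbb Q(E)\le CL|\Gamma|.\tag{7}$$
Assume this from now on.

*Step 1: choosing a wall.* Tile the collar with squares of side $r$, taking $L$ to be a multiple of $r$. Let $\tau$ be obtained from $\pi$ by resampling the interiors with the needle distribution. This is the conditional distribution of $\mathbb Q$ there, so $H(\pi\|\tau)\le H(\pi\|\mathbb Q)$.

Marton's inequality [21] states that a law at relative entropy $H$ from a product of $J$ factors can be coupled to it with at most $\sqrt{JH/2}$ differing factors on average. Apply it conditionally on everything outside the interiors. Then $\pi$ and $\tau$ differ on average in $O_r(L^{3/2}|\Gamma|)$ cells.

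Next use the inequality $u\,\pi(X)\le H(\pi\|\tau)+\ln\tau(e^{uX})$. Take $u=L^{-1/2}$, and for $X$ the sum of the conditionally centered variables $\sigma M$ of the interiors. It follows that resampling lowers the mean of $\sigma M$ in the collar by at most $O_r(L^{3/2}|\Gamma|)$. The same inequality with $\mathbb Q$ and $u=1$ bounds the mean number of particles in the frames by $C(L^2/r+L)|\Gamma|$.

Now apply Lemma 2 and the definition of $E$. For large $r$ and then large $L$, the laws $\pi$ and $\mu^\sigma$ can be coupled with at most $C\zeta L^2|\Gamma|$ differing collar cells on average.

The collar consists of $L$ layers, formed by the cells at distance $2L+j$ from $\Gamma$, with $1\le j\le L$. Each has at most $CL|\Gamma|$ cells. Choose a layer $W$ in which the expected number of differing cells is at most $C\zeta L|\Gamma|$. It divides the rest of $\Lambda$ into the part $S$ nearer to $\Gamma$ and the farther parts $A_+$ and $A_-$ of the two signs. These three parts do not touch one another.

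*Step 2: replacing the law on the wall.* The density of $\mu^\sigma$ on $W$ has the form $e^{G}$ times the indicator that no needles cross. By the Gibbs property and (F2), changing one cell changes $G$ by at most $C$. For a configuration $\omega$ on $W$ put
$$\Phi(\omega)=\ln\hat Z(A_+|\omega)+\ln\hat Z(A_-|\omega)+\ln Z_0(S;E'|\omega)-G(\omega).$$
Define $\Phi_0$ in the same way with $Z_0$ in place of $\hat Z$.

Nonnegativity of relative entropy gives $H(\pi_W\|\mathcal P)\ge\pi(G)$. The chain rule therefore yields
$$\ln\hat Z(\Lambda;E)=-H(\pi\|\mathcal P)\le\pi(\Phi).$$
The event $E'$ depends only on cells within $L$ of $\Gamma$, so (F2) applies to every term of $\Phi$. By the choice of $W$,
$$\pi(\Phi)\le\mu^\sigma(\Phi)+C\zeta L|\Gamma| .$$

*Step 3: returning to the needles.* By (F1), forbidding the defects again in $A_\pm$ costs $C\epsilon L^2|\Gamma|$ on average. Apply Lemma 3 to $A_+$, and its reflection in the diagonal to $A_-$. Since $|S\cup W|\le CL^2|\Gamma|$, we obtain
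$$\mu^\sigma(\Phi)\le\mu^\sigma(\Phi_0)+(p-p_0)|\Lambda|+C\zeta L|\Gamma| .$$
By Jensen's inequality, Eq. (5), (F2) and Lemma 1,
$$\mu^\sigma(\Phi_0)\le\ln\mu^\sigma(e^{\Phi_0})=\ln Z_0(\Lambda;E')\le p_0|\Lambda|-c_1\sqrt\zeta\,L|\Gamma|+C|\partial\Lambda| .$$
The edge blocks are absorbed in the last term. The constants do not depend on $\zeta$, so we may choose $\zeta$ with the total error $C\zeta$ below $c_1\sqrt\zeta/2$. ∎

### E. Removing the field

Link two bad blocks if their block distance is at most 7. A *contour* is a maximal linked set. Its *hull* is its 3-neighborhood with the holes filled, and its *size* is the side of the smallest square containing the hull. Let $\Gamma_R$ be the union of the contours of size at least $R$. For large $\Lambda$ it contains the edge blocks.

The blocks bordering the hull of a smaller contour from outside form a connected set [22]. They are good, so they have one sign. Give this sign to each maximal hull of a contour of size below $R$, and let the other good blocks keep their signs. Such a hull cannot contain the 3-neighborhood of a larger contour, and so is disjoint from it. We obtain a sign on $\Lambda\setminus\Gamma_R$ that is equal on touching blocks and for which $E$ holds. Let $\Lambda_R^-$ be its minus region.

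A contour of size at least $R$ has at least $R/7$ blocks. At most $C^i$ contours with $i$ blocks contain a given block, and $\Gamma$ admits at most $2^{8|\Gamma|}$ sign assignments. Summing Eq. (6), we get for large $L$, with $c_3=c_2/14$,
$$\big\langle\exp\big(|\Gamma_R|-2gM(\Lambda_R^-)\big)\big\rangle\le\exp\big(|\Lambda|L^{-2}e^{-c_3LR}+C|\partial\Lambda|\big).$$

Let $\nu'$ be any Gibbs measure at field $g$ that is invariant under block translations. Let $u_R$ and $w_R$ be the limits of $\nu'(|\Gamma_R|)$ and $\nu'(M(\Lambda_R^-))$ per block of $\Lambda$, along a common subsequence of squares. Jensen's inequality and (F2) give
$$u_R-2gw_R\le e^{-c_3LR}\qquad\text{for every }R.\tag{8}$$

Put $\beta=\sum_{R\ge1}R^2e^{-c_3LR}$, which tends to zero as $L\to\infty$. Let $\alpha$ be the $\nu'$-probability that a block is good with sign $-$.

**Claim.** *If $g>0$, then $\alpha\le C\sqrt\beta$.*

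Suppose that $u_{R'}\le e^{-c_3LR'}$ for all $R'<R$, which is vacuous for $R=1$. Then the hulls of the contours of size below $R$ cover on average a fraction at most $\beta$ of the plane. Outside them, $\Lambda_R^-$ is the set of good minus blocks. The Cauchy–Schwarz inequality and Poisson domination give
$$w_R\le-L^2\big(\alpha M_*/2-C\sqrt\beta\big)=:-w .$$
If $w>0$, Eq. (8) gives $u_R\le e^{-c_3LR}$, so the induction continues. It also gives $2gw\le e^{-c_3LR}$ for every $R$, which is impossible. Thus $w\le0$, and the claim is proved.

As $\epsilon\to0$, the measures $\nu'$ accumulate only at mixtures of $\mu^\pm$, by (F1) and (N1). Under $\mu^-$ a large block is good with sign $-$ with probability at least $1/2$. Hence, for large $L$ and then small $\epsilon$,
$$\alpha\le C\sqrt\beta\quad\Longrightarrow\quad\text{the mean of }M\text{ per cell is within }\delta/2\text{ of }M_* .\tag{9}$$

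Now fix $\epsilon$ and put $g_1=\epsilon/4$. The pressure $p(g)$ is convex. Its one-sided derivatives are the extreme values of the mean of $M$ per cell among translation invariant Gibbs measures.

As $k\to\infty$ and $z\ell^2\to\lambda$, the pressure per $\ell^2$ sites converges to the needle pressure. The latter has slope at least $M_*/4$ for $g\ge0$. A cell has $4\ell'^2$ sites, so
$$\liminf\,[p(g_1)-p(0)]\ge(1-\epsilon)^2M_*g_1 .$$
If $\epsilon$ and then $\epsilon_0$ are small, the right derivative of $p$ at $g_1$ is therefore at least $M_*-\delta$. Let $g_0\in[0,g_1]$ be the smallest field with this property. A $\delta$-aligned measure exists at $g_0$.

If $g_0>0$, the Claim and Eq. (9) show that the left derivative at $g_0$ is at least $M_*-\delta/2$. This contradicts the minimality of $g_0$. Hence $g_0=0$.

At $g=0$, Eq. (8) now gives $u_R\le e^{-c_3LR}$ for every $R$. So, under any Gibbs measure invariant under block translations, there is no infinite contour and the hulls cover a fraction at most $\beta$. By the Borel–Cantelli lemma each hull lies in a maximal one. The blocks outside all hulls therefore have a common sign.

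If the measure is ergodic under block translations, this sign is deterministic, and Eq. (9) or its reflection applies. A measure ergodic under lattice translations is a mixture of such measures, all with the same mean of $M$ per cell. That mean is thus within $\delta/2$ of $M_*$ or of $-M_*$. Both signs occur, by reflection. Since $\delta$ can be taken arbitrarily small, Eq. (1) completes the proof of Theorem 1(b).

## V. ESTIMATION OF THE I-N PHASE BOUNDARY

We use the random-cluster representation [12]. If orientations are forgotten, the free needle gas is a Poisson process of intensity $\lambda$ weighted by 2 for each cluster of cores. The clusters are then oriented independently. With the plus boundary condition, those with a center within $1/2$ of the outside are horizontal.

### A. Small activity

In $\mu_B^+$ only the clusters fixed by the boundary contribute to the mean of $M(x)$. They consist of horizontal needles, which are dominated by a Poisson process of intensity $\lambda$. For $\lambda<\lambda_p$, connection probabilities of Poisson cores decay exponentially with distance [23]. Hence $(0,\lambda_p)\subset\mathcal I$.

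### B. Large activity

A *test square* is an open square of side $7/16$ with corners in $\frac1{16}\mathbb Z^2$. Needles centered in it form one cluster. The outside centers within $1/2$ of it lie in eight rectangles with sides at most $1/2$, and so belong to at most eight clusters. Filling the square therefore reduces the number of clusters by at most seven. Given the unoriented configuration outside, the square is empty with probability at most
$$\big[1+2^{-7}(e^{49\lambda/256}-1)\big]^{-1}\le\theta:=2^7e^{-49\lambda/256}.$$
Thus $j$ disjoint test squares are all empty with probability at most $\theta^j$ in a free box.

The same bound holds in every periodic Gibbs measure $\nu$. To see this, let $F$ be the event in question, and fill a large box $\Lambda$ with $J$ disjoint periodic translates of it. Jensen's inequality and (F2) give
$$uJ\nu(F)\le J(e^u-1)\theta^j+C|\partial\Lambda| .$$
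Let $\Lambda$ grow and then let $u\downarrow0$.

Let $\mathcal E$ be the union of all empty open squares of side $1/2$. Cover a curve in $\mathcal E$ of diameter $d$ by such squares, and take a minimal chain of them spanning that diameter. Alternate squares of the chain are disjoint, and each contains a test square. We obtain at least $d$ disjoint empty test squares, with consecutive centers at distance at most 1. There are at most $33^2$ choices per step. For $\lambda\ge62$ we have $33^2\theta<1$, because
$$\ln(33^2\cdot2^7)<11.85<49\cdot62/256 .$$
Long curves in $\mathcal E$ are therefore exponentially unlikely, jointly over well separated regions.

If $s_b=0$, the array of $b$ contains a curve of diameter at least $L$ that avoids all cores. It either crosses the annulus around $b$ or separates two circuits of opposite orientations. Such a curve lies in $\mathcal E$. This proves (N2).

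For (N1), the Borel–Cantelli lemma shows that, in a periodic Gibbs measure, the complement of $\mathcal E$ almost surely has a component $\mathcal C$ containing circuits around every bounded set. The open $1/4$-neighborhood of $\mathcal C$ is covered by cores, which must have one orientation. Condition on the tail event that it is horizontal. Then no vertical center is within $1/2$ of $\mathcal C$. So the union $\mathcal V$ of the open unit squares around the vertical centers has bounded components.

We conclude by a disagreement argument, as in Ref. [24]. Integrating out the horizontal needles gives the vertical ones the weight $\exp(-\lambda\,{\rm area}\,\mathcal V)$. Condition on the components of $\mathcal V$ that are not contained in a box $B$. The remaining vertical needles are then distributed as under the plus boundary condition in the rest of $B$. This region exhausts the plane as $B$ grows. Thus the vertical needles have their $\mu^+$ law, and this determines the measure.

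The vertical case gives $\mu^-$ in the same way. The two measures differ in the orientation of $\mathcal C$. This proves (N1) and Theorem 2.

### C. Critical density

Weitz [10] proved uniqueness for the hard-core gas on any graph of maximal degree $\Delta$ when $z<(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$, and in particular when $z\le e/\Delta$. For rectangles,
$$\Delta\le(\ell+m-1)^2+4m\ell=\ell^2(1+O(1/k)).$$
Together with Theorems 1 and 2 and compactness, this gives the bounds on $z_c$ in the Corollary. The density increases with $z$, so Eq. (1) gives the bounds on $k\rho_c$ in terms of $n_\pm$. It remains to bound these two numbers.

Let $K$ be a unit square. The density of horizontal needles is $\lambda$ times the probability that $K$ contains no vertical center, and conversely. Hence $n\le\lambda[1+\Pr(K\text{ is empty})]\le\lambda(1+\theta)$. This gives $n(62)<63$.

For the lower bound, symmetrize a translation invariant Gibbs measure of density $n$ under exchange of orientations. Let $a$ be the area in $K$ that the horizontal needles leave available to vertical centers. Then $n/2=\lambda\,\mathbb E a$ and $n/2=\lambda\,\mathbb E e^{-\lambda a}$. Since $a$ is not constant, Jensen's inequality gives
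$$(n/2)\,e^{n/2}>\lambda .$$
Thus $n_-(\lambda)>2$ for $\lambda\ge e$, which completes the proof of the Corollary. With the numerical value of $\lambda_p$, the lower bound becomes $2.5$.

## VI. SUMMARY AND DISCUSSION

We have shown that long rectangles of any width have the phase, density and order parameter of the needle gas at every activity in $\mathcal I\cup\mathcal N$. This makes rigorous the continuum argument of Ref. [5] on these sets. Earlier proofs of nematic order [8,9] required nearly complete alignment, whereas Theorem 1 allows an arbitrarily small order parameter and line tension. The explicit sufficient value of $z\ell^2$ falls from about $6\times10^5$ to 62, and the Bethe value $A_1=2$ is excluded.

We have not proved that $\lambda_1=\lambda_2$, nor that the needle density is continuous there. These are now questions about the Widom–Rowlinson model alone, for which even monotonicity of the transition in the activity is, to our knowledge, open [13]. The simulations of Ref. [6] support both statements. Their values would give $z_c\approx5.294/(mk)^2$ and $A_1\approx4.84$ for every $m$, in agreement with Ref. [5].

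Our argument uses compactness, so unlike Ref. [9] it gives no explicit lower bound on the required aspect ratio. It also does not address the nematic–columnar boundary, which lies at densities of order one, where overlaps between parallel rectangles are no longer rare.

## References

[1] L. Onsager, Ann. N.Y. Acad. Sci. **51**, 627 (1949).

[2] R. Zwanzig, J. Chem. Phys. **39**, 1714 (1963).

[3] A. Ghosh and D. Dhar, Europhys. Lett. **78**, 20003 (2007).

[4] J. Kundu and R. Rajesh, Phys. Rev. E **89**, 052124 (2014).

[5] J. Kundu and R. Rajesh, Phys. Rev. E **91**, 012105 (2015).

[6] T. Fischer and R. L. C. Vink, Europhys. Lett. **85**, 56003 (2009).

[7] B. Widom and J. S. Rowlinson, J. Chem. Phys. **52**, 1670 (1970).

[8] M. Disertori and A. Giuliani, Commun. Math. Phys. **323**, 143 (2013).

[9] Q. He, arXiv:2607.10510 (2026).

[10] D. Weitz, in *Proc. 38th ACM Symposium on Theory of Computing* (2006), p. 140.

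[11] S. A. Pirogov and Ya. G. Sinai, Theor. Math. Phys. **25**, 1185 (1975); M. Zahradník, Commun. Math. Phys. **93**, 559 (1984).

[12] J. T. Chayes, L. Chayes, and R. Kotecký, Commun. Math. Phys. **172**, 551 (1995).

[13] H.-O. Georgii, O. Häggström, and C. Maes, in *Phase Transitions and Critical Phenomena*, Vol. 18 (Academic Press, 2001), Sec. 10.

[14] S. Mertens and C. Moore, Phys. Rev. E **86**, 061109 (2012).

[15] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 20.

[16] O. Häggström, M. N. M. van Lieshout, and J. Møller, Bernoulli **5**, 641 (1999).

[17] F. Martinelli and E. Olivieri, Commun. Math. Phys. **161**, 447 (1994).

[18] N. Crawford and W. De Roeck, arXiv:1612.02620.

[19] A. Pisztora, Probab. Theory Relat. Fields **104**, 427 (1996).

[20] S. Adams, Ergodic Theory Dynam. Systems **12**, 633 (1992).

[21] K. Marton, IEEE Trans. Inf. Theory **32**, 445 (1986).

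[22] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[23] S. Ziesche, Ann. Inst. H. Poincaré Probab. Statist. **54**, 866 (2018).

[24] D. Dereudre and P. Houdebert, arXiv:1807.04988.
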